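\documentclass{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
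\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Wst}{\mathrm{W}^*}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title[Quantifier-free potentials for optimal couplings]{Quantifier-free potentials for optimal couplings in tracial $\mathrm{W}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jekel proved a Monge--Kantorovich duality for complete types in tracial von Neumann algebras, with convex definable predicates as potentials. We show that such a duality holds without quantifiers. For any two non-commutative laws, the dual of the Biane--Voiculescu transport problem is attained by convex functions that are uniform limits of trace polynomials on operator norm balls. For laws and for complete types alike, we choose the potentials to be mutually conjugate, with the smallest possible subdifferential at the first marginal, and we obtain an analog of Brenier's theorem. We also show that convex potentials with a single trace give the correct dual value but need not attain it. As an application, Voiculescu's microstates free entropy is concave on the interior of every Biane--Voiculescu geodesic.
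\end{abstract}

\maketitle

\section{Introduction}

Biane and Voiculescu \cite{BV} defined the Wasserstein distance between two non-commutative laws as the least $L^2$ distance between tuples that realize them in a common tracial von Neumann algebra. The classical version of this problem is usually studied through its dual, which is solved by a pair of continuous convex functions. It is not evident what should replace these functions for non-commuting variables, since the Wasserstein topology on laws is strictly finer than the weak-$*$ topology.

Gangbo, Jekel, Nam, and Shlyakhtenko \cite[Proposition 1.3]{GJNS} proved a duality for laws whose potentials, called $E$-convex functions, need not be weak-$*$ continuous. Jekel \cite[Theorem 1.1]{J23} obtained continuous potentials by changing the problem. He replaced laws by the complete types of continuous model theory, and trace polynomials by definable predicates, which may involve arbitrarily many suprema and infima. He later extended this duality to the still richer chronological types \cite[Theorem 7.7]{J26}. The reason for these enlargements is that the Legendre transform of a trace polynomial can depend on the ambient algebra, and so is in general not quantifier-free. Accordingly, a duality for laws with quantifier-free convex potentials was not expected in \cite[\S 1]{J23}, and it is treated as unavailable in \cite[\S 1.2]{J25} and \cite[\S 1.1]{J26}.

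Our main theorem establishes this duality, and at the same time sharpens the duality for complete types. We use the following notation.
\begin{itemize}
\item For $n$-tuples in a tracial $\Wst$-algebra $\cM$, put $\ip{\bx,\by} = \re \sum_j \tr(x_j^* y_j)$ and $\norm{\bx}_2 = \ip{\bx,\bx}^{1/2}$. Let $D_r^{\cM}$ be the set of $\bx \in \cM^n$ with $\max_j \norm{x_j} \leq r$.
\item In the \emph{quantifier-free setting}, ``type'' means non-commutative law, ``predicate'' means quantifier-free definable predicate, and ``extension'' means trace-preserving inclusion. Thus a predicate is a uniform limit of scalar-valued trace polynomials on each $D_r$.
\item In the \emph{full setting}, these three words mean complete type, definable predicate relative to the theory of tracial $\Wst$-algebras, and elementary extension.
\item A \emph{coupling} of types $\mu$ and $\nu$ is a pair $(\bx,\by)$ with these types in one algebra. We write $C(\mu,\nu)$ for the supremum of $\ip{\bx,\by}$ over all couplings, and call a coupling \emph{optimal} if it attains the supremum. Any two laws admit a coupling, as do any two complete types of the same complete theory.
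\item A predicate $\phi$ is \emph{convex} if $\phi^{\cM}$ is convex for every $\cM$. Its subdifferential $\partial \phi^{\cM}(\bx)$ is the set of $\by \in L^2(\cM)^n$ such that $\phi^{\cM}(\bx') \geq \phi^{\cM}(\bx) + \ip{\bx' - \bx,\by}$ for all $\bx' \in \cM^n$.
\end{itemize}

\begin{theorem} \label{thm: main}
In either the quantifier-free or the full setting, let $\mu$ and $\nu$ be types of $n$-tuples that admit a coupling. There are convex predicates $\phi$ and $\psi$ with the following properties.
\begin{enumerate}[(1)]
\item For every tracial $\Wst$-algebra $\cM$, the functions $\phi^{\cM}$ and $\psi^{\cM}$ are Legendre transforms of each other on $\cM^n$. In particular,
\begin{equation} \label{eq: admissible}
\phi^{\cM}(\bx) + \psi^{\cM}(\by) \geq \ip{\bx,\by} \quad \text{for all } \bx, \by \in \cM^n.
\end{equation}
\item Equality holds in \eqref{eq: admissible} for every optimal coupling of $(\mu,\nu)$. Hence $C(\mu,\nu)$ is the minimum of $\phi(\mu) + \psi(\nu)$ over all pairs of convex predicates satisfying \eqref{eq: admissible}.
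\item If $\bx \in \cM^n$ has type $\mu$, then $\partial \phi^{\cM}(\bx)$ is the $L^2$-closed convex hull of
\[
\operatorname{Opt}^{\cM}(\bx) = \{ E_{\cM}[\by] : (\bx,\by) \text{ is an optimal coupling of } (\mu,\nu) \text{ in an extension of } \cM \}.
\]
\item Suppose that $\by = \by'$ whenever $(\bx,\by)$ and $(\bx,\by')$ are optimal couplings of $(\mu,\nu)$ in the same algebra. Then $\phi$ is everywhere Fr\'echet differentiable with respect to $\norm{\cdot}_2$, its gradient is a uniformly continuous definable function, and every optimal coupling has the form $(\bx,\nabla \phi(\bx))$.
\end{enumerate}
\end{theorem}

In the full setting, \eqref{eq: admissible} and (2) make up \cite[Theorem 1.1]{J23}; the conjugacy, (3), and (4) are additional. In the quantifier-free setting, the existence of continuous convex potentials is itself the main point. The theorem also determines exactly when the potentials for two complete types can be taken quantifier-free (Remark \ref{rem: when qf}).

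Claims (3) and (4) cannot be improved in the following sense. For any pair satisfying \eqref{eq: admissible} and (2), every element of $\operatorname{Opt}^{\cM}(\bx)$ is a subgradient of $\phi$. So the subdifferential in (3) is the smallest possible, and the hypothesis of (4) is necessary for differentiability. For laws, that hypothesis says that $\by \in \Wst(\bx)^n$ in every optimal coupling (Remark \ref{rem: Monge}). Thus (4) is an analog of the part of Brenier's theorem \cite{Brenier} that identifies the optimal map as the gradient of a convex function. Transport maps of this form were constructed near the semicircular law by Guionnet and Shlyakhtenko \cite{GS}.

The key ingredient is a convex version of the Kat\v{e}tov--Tong insertion theorem \cite{Tong}. Let $\Sigma_r$ be the space of laws of tuples from $D_r$, with the weak-$*$ topology. Call a function on $\Sigma_r$ \emph{convex} if it induces a convex function on every $D_r^{\cM}$.

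\begin{theorem} \label{thm: insertion}
Let $g \leq h$ be bounded functions on $\Sigma_r$, with $g$ upper and $h$ lower semicontinuous. Suppose that $g$ is convex and is $\norm{\cdot}_2$-continuous on every $D_r^{\cM}$. Then there is a continuous convex function $\phi$ on $\Sigma_r$ with $g \leq \phi \leq h$.
\end{theorem}

The proof accepts that Legendre transforms destroy continuity, and uses that a double transform preserves lower semicontinuity. We build a long decreasing chain that alternates between continuous functions and convex functions. The averages of the two halves of the chain are then uniformly close. This argument is modeled on the theorem of Dubra, Maccheroni, and Ok \cite{DMO} that a closed preorder on probability measures, compatible with mixtures, is determined by continuous affine functions. For a related result on Lipschitz rather than convex functions, see Ben Yaacov \cite{BY}.

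Classical potentials are integrated once against each marginal, so one may also ask for potentials that involve no products of traces. Let $A_r$ be the universal unital $\mathrm{C}^*$-algebra generated by $n$ elements of norm at most $r$; its tracial state space is $\Sigma_r$. Call a self-adjoint $a \in A_r$ \emph{trace-convex} if $\bx \mapsto \tr(a(\bx))$ is convex on every $D_r^{\cM}$.

\begin{theorem} \label{thm: single trace}
Let $\mu, \nu \in \Sigma_r$.
\begin{enumerate}[(1)]
\item $C(\mu,\nu)$ is the infimum of $\mu(a) + \nu(b)$ over trace-convex $a, b \in A_r$ such that $\tr(a(\bx)) + \tr(b(\by)) \geq \ip{\bx,\by}$ for all $\cM$ and all $\bx,\by \in D_r^{\cM}$.
\item We have $\nu(a) \leq \mu(a)$ for all trace-convex $a \in A_r$ if and only if there are an inclusion $\cA \subseteq \cM$ and a tuple $\bx \in \cM^n$ with law $\mu$ such that $E_{\cA}[\bx]$ has law $\nu$.
\item For some $n$, $r$, $\mu$, and $\nu$, the infimum in (1) is not attained, even if convexity is not required of $a$ and $b$.
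\end{enumerate}
\end{theorem}

Claim (2) is a non-commutative form of Strassen's theorem \cite{Strassen}. Kennedy and Skoufranis \cite{KS} recently characterized a different order on matrix tuples, given by unital trace-preserving completely positive maps, using multivalued matrix-valued convex functions. We do not know whether $a$ and $b$ in (1) can be taken to be polynomials.

Finally, we apply the duality to Voiculescu's microstates free entropy $\chi$ \cite{Voi}. Concavity of entropy along Wasserstein geodesics is a basic fact in the classical theory \cite{McCann}. Jekel proved bounds along geodesics for the entropy of complete types \cite[Theorem 1.1, Proposition 1.2]{J25}, and then concavity for a new entropy and distance defined on chronological types \cite[\S 1.2]{J26}. Quantifier-free potentials give concavity for the original entropy and the original distance.

\begin{theorem} \label{thm: entropy}
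Let $(\bx,\by)$ be an optimal coupling of two laws of self-adjoint $n$-tuples. On the interval $(0,1)$, the function $t \mapsto \chi((1-t)\bx + t\by)$ is either identically $-\infty$, or finite, concave, and continuously differentiable.
\end{theorem}

The endpoints cannot be included (Remark \ref{rem: endpoints}). The proof follows the strategy of \cite{J26}: the derivative of the entropy is a Laplacian, defined by free semicircular perturbation, and this Laplacian is monotone along the geodesic.

The paper is organized as follows. Section \ref{sec: prelim} contains background and two lemmas on convexity. We prove Theorem \ref{thm: insertion} in \S \ref{sec: insertion} and Theorem \ref{thm: main} in \S \ref{sec: duality}. Theorems \ref{thm: single trace} and \ref{thm: entropy} are proved in \S \ref{sec: single} and \S \ref{sec: entropy}, which are independent of each other.

\section{Preliminaries} \label{sec: prelim}

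\subsection{Types, predicates, and definable functions}

We refer to \cite{BYBHU} and \cite[\S 2]{J23} for continuous model theory, and to \cite{BC} for convex analysis in Hilbert space. Tracial $\Wst$-algebras need not be separable, inclusions preserve the trace, and $E_{\cA}$ is the trace-preserving conditional expectation onto $\cA$. The set $D_r^{\cM}$ is convex and weakly compact in the real Hilbert space $L^2(\cM)^n$, and its elements have $\norm{\cdot}_2$-norm at most $r\sqrt{n}$.

In either setting, let $\bS_r$ be the set of types $\tp(\bx)$ of tuples $\bx \in D_r^{\cM}$, with $\cM$ arbitrary. So $\bS_r = \Sigma_r$ in the quantifier-free setting. We use the following standard facts, for tuples of any finite length; see \cite[\S 2.5]{J23}.
\begin{itemize}
\item $\bS_r$ is compact and metrizable in the weak-$*$ topology, and $\tp: (D_r^{\cM},\norm{\cdot}_2) \to \bS_r$ is continuous.
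\item A predicate is the same thing as a real-valued function of the type that is continuous on each $\bS_r$. This is the Stone--Weierstrass theorem.
\item In the full setting, predicates are closed under suprema and infima over $D_r$.
\end{itemize}
We write $h(\bx)$ for $h(\tp(\bx))$ and usually omit the superscript $\cM$. Continuity and semicontinuity refer to the weak-$*$ topology unless $\norm{\cdot}_2$ is mentioned, and we abbreviate to usc and lsc. Convexity of a function on $\bS_r$ always means convexity on every $D_r^{\cM}$.

\begin{definition}
A \emph{definable function} is a family of maps $F^{\cM}: \cM^n \to \cM^m$ that sends each $D_R$ into some $D_{R'}$, with $R'$ independent of $\cM$, and has the following property. For every finite tuple $\bw$ of additional variables and every $R$, the type of $(\bx,\bw,F(\bx))$ is a continuous function of the type of $(\bx,\bw) \in D_R$.
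\end{definition}

Then $\norm{F(\bx) - \bw}_2$ is a predicate, which is the condition used in \cite{J23}. Definable functions include the $*$-polynomials and are closed under linear combinations and composition. Another example is the truncation $\pi = \pi_r: \cM^n \to D_r^{\cM}$ given by $\pi(\bx)_j = x_j \min(1, r/|x_j|)$, since it is an operator norm limit of polynomials on each $D_R$. Put $\norm{\bv}_1 = \sum_j \tr |v_j|$. By H\"older's inequality and the polar decomposition,
\begin{equation} \label{eq: truncation}
\ip{\by,\bv} \leq r \norm{\bv}_1 \ \text{ for } \by \in D_r^{\cM}, \qquad \ip{\pi(\bx),\bx - \pi(\bx)} = r \norm{\bx - \pi(\bx)}_1.
\end{equation}
Hence $\pi$ is the nearest-point projection onto $D_r^{\cM}$ for $\norm{\cdot}_2$, and it is $1$-Lipschitz. Composing with $\pi$ extends any continuous function on $\bS_r$ to a predicate.

\subsection{Amalgamation}

\begin{fact} \label{fact: amalgamation}
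If $\bx_1 \in \cM_1^k$ and $\bx_2 \in \cM_2^k$ have the same type, then $\cM_1$ and $\cM_2$ have a common extension in which $\bx_1 = \bx_2$. Consequently, given $\bx \in \cM^k$, any type of a longer tuple that restricts to $\tp(\bx)$ is realized by some $(\bx,\by)$ in an extension of $\cM$.
\end{fact}

In the full setting this is elementary amalgamation. In the quantifier-free setting one takes the amalgamated free product $\cM_1 *_{\cA} \cM_2$ over $\cA = \Wst(\bx_1) \cong \Wst(\bx_2)$. We will also use that in an amalgamated free product of any family $(\cM_i)$ over $\cA$, one has $E_{\cM_i}|_{\cM_j} = E_{\cA}|_{\cM_j}$ for $i \neq j$.

We set $C(\mu,\nu) = -\infty$ when there is no coupling, which happens only for complete types of different complete theories.

\begin{lemma} \label{lem: cost}
The function $C$ is usc on $\bS_r \times \bS_R$, and optimal couplings exist when $C > -\infty$. For $\mu \in \bS_r$ and $\by \in \cM^n$,
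\begin{equation} \label{eq: cost}
C(\mu,\by) = \max \{ \ip{\bx,\by} : \bx \text{ has type } \mu \text{ in an extension of } \cM \},
\end{equation}
where $\max \varnothing = -\infty$. On $\cM^n$, this function of $\by$ is either identically $-\infty$, or convex and $r\sqrt{n}$-Lipschitz.
\end{lemma}

\begin{proof}
The inner product is continuous on the compact space of types of pairs in $D_r \times D_R$. The function $C$ is its maximum over the fibers of the continuous map to $\bS_r \times \bS_R$, which proves the first sentence. Fact \ref{fact: amalgamation} gives \eqref{eq: cost}. This formula expresses $C(\mu,\cdot)$ on $\cM^n$ as a supremum of linear functions of norm at most $r\sqrt{n}$.
\end{proof}

\subsection{Convexity and conditional expectations}

\begin{lemma} \label{lem: Jensen}
Let $h(\bx,\by)$ be a real-valued function of the law of $(\bx,\by)$, where $\bx$ is a possibly empty tuple and $\by \in D_r$. Suppose that in every algebra $h$ is convex and $\norm{\cdot}_2$-lsc as a function of $\by$. If $\cA \subseteq \cM$, the entries of $\bx$ lie in $\cA$, and $\by \in D_r^{\cM}$, then $h(\bx,E_{\cA}[\by]) \leq h(\bx,\by)$.
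\end{lemma}

\begin{proof}
Let $\by_1,\by_2,\dots$ be the copies of $\by$ in the free product of countably many copies of $\cM$ amalgamated over $\cA$. The vectors $\by_i - E_{\cA}[\by]$ are orthogonal and have equal norms, so $k^{-1} \sum_{i \leq k} \by_i \to E_{\cA}[\by]$ in $\norm{\cdot}_2$. Since $h(\bx,\by_i) = h(\bx,\by)$ for every $i$, the claim follows from convexity and lower semicontinuity.
\end{proof}

The next lemma says that a convex minimization does not introduce a quantifier.

\begin{lemma} \label{lem: minimization}
In either setting, let $\Theta(\bx,\by)$ be a predicate that is convex as a function of $\by \in D_r$. Then $m^{\cM}(\bx) = \inf_{\by \in D_r^{\cM}} \Theta(\bx,\by)$ is a predicate, and the infimum is attained.
\end{lemma}

\begin{proof}
Attainment follows from weak compactness of $D_r^{\cM}$. Only the quantifier-free setting needs further proof. By Lemma \ref{lem: Jensen}, the infimum is unchanged when $\cM$ is replaced by $\Wst(\bx)$, so it depends only on the law of $\bx$. Therefore $m(\bx)$ is the minimum of $\Theta$ over all laws of pairs in $D_R \times D_r$ whose first marginal is the law of $\bx \in D_R$. By compactness, $m$ is lsc on $\Sigma_R$.

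On the other hand, as $p$ ranges over $n$-tuples of $*$-polynomials, the points $\pi(p(\bx))$ are $\norm{\cdot}_2$-dense in $D_r^{\Wst(\bx)}$. So $m(\bx) = \inf_p \Theta(\bx,\pi(p(\bx)))$ is an infimum of continuous functions on $\Sigma_R$, and it is usc.
\end{proof}

\section{Insertion of convex quantifier-free predicates} \label{sec: insertion}

\subsection{An averaging lemma}

We isolate the averaging argument because it will be used again in \S \ref{sec: single}. Inequalities between functions, including strict ones, are pointwise.

\begin{lemma} \label{lem: averaging}
Let $X$ be a compact Hausdorff space and $\cL \subseteq C(X,\R)$ a closed subspace containing the constants. Let $\cC$ be a convex set of bounded lsc functions that is closed under uniform limits. Let $\cU \supseteq \cL$ be a set of bounded usc functions that is closed under adding constants. Assume:
\begin{equation} \label{eq: interpolation}
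\text{if } f \in \cU,\ w \in \cC, \text{ and } f < w, \text{ then } f < w' \leq u \leq w \text{ for some } w' \in \cC \text{ and } u \in \cL.
\end{equation}
Then for all $f \in \cU$ and $w \in \cC$ with $f < w$, there is $\phi \in \cC \cap \cL$ with $f < \phi \leq w$.
\end{lemma}

\begin{proof}
First we show that for every $\epsilon > 0$, the functions in \eqref{eq: interpolation} can be chosen with $u - w' < \epsilon$. Starting from $w_0 = w$, apply \eqref{eq: interpolation} $N$ times to get
\[
f < w_N \leq u_N \leq w_{N-1} \leq \dots \leq w_1 \leq u_1 \leq w_0.
\]
The averages $w' = N^{-1} \sum_{j=1}^N w_j \in \cC$ and $u = N^{-1} \sum_{j=1}^N u_j \in \cL$ satisfy $f < w' \leq u \leq w$. Moreover,
\[
u - w' \leq \frac{1}{N} \sum_{j=1}^N (w_{j-1} - w_j) \leq \frac{\sup w - \inf f}{N},
\]
which is less than $\epsilon$ for large $N$.

Now choose $\eta > 0$ with $f + \eta < w$; this is possible because $w - f$ is positive and lsc on a compact space. Put $\epsilon_k = 2^{-k} \eta$, $f_0 = f + \eta$, and $\bar{w}_0 = w$. Given $f_{k-1} < \bar{w}_{k-1}$, the first paragraph provides $\bar{w}_k \in \cC$ and $\bar{u}_k \in \cL$ with
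\[
f_{k-1} < \bar{w}_k \leq \bar{u}_k \leq \bar{w}_{k-1}, \qquad \bar{u}_k - \bar{w}_k < \epsilon_k.
\]
Then $f_k = \bar{u}_k - \epsilon_k \in \cU$ satisfies $f_k < \bar{w}_k$, so the induction continues. We have $\bar{u}_k - \epsilon_k < \bar{u}_{k+1} \leq \bar{u}_k$. Hence $\bar{u}_k$ and $\bar{w}_k$ converge uniformly to a common limit $\phi \in \cC \cap \cL$. Finally, $w \geq \phi \geq \bar{u}_1 - \eta > f$.
\end{proof}

\subsection{The Legendre transform and semicontinuity}

For the rest of this section we work in the quantifier-free setting. For a bounded function $h$ on $\Sigma_r$, define
\begin{align*}
h^*(\by) &= \sup_{\lambda \in \Sigma_r} [C(\lambda,\by) - h(\lambda)] && \text{for } \by \in \cM^n, \\
h^{**}(\bx) &= \sup_{\by \in \cM^n} [\ip{\bx,\by} - h^*(\by)] && \text{for } \bx \in D_r^{\cM}.
\end{align*}
By \eqref{eq: cost}, $h^*$ is a Legendre transform in which the variable ranges over all extensions of $\cM$, as in \cite[\S 3]{GJNS}. It depends only on the law of $\by$. The map $h \mapsto h^{**}$ preserves order.

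\begin{lemma} \label{lem: Legendre}
Let $h$ be a bounded function on $\Sigma_r$.
\begin{enumerate}[(1)]
\item $h^{**}$ is a well-defined convex function on $\Sigma_r$, and $\inf h \leq h^{**} \leq h$.
\item If $h$ is lsc, then so is $h^{**}$.
\item If $h$ is convex and $\norm{\cdot}_2$-lsc on every $D_r^{\cM}$, then $h^{**} = h$.
\item If bounded lsc functions $h_k$ increase pointwise to $h$, then $h_k^{**}$ increases pointwise to $h^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem: cost}, $h^*$ is convex and $r\sqrt{n}$-Lipschitz. By Lemma \ref{lem: Jensen}, replacing $\by$ by $E_{\Wst(\bx)}[\by]$ does not decrease $\ip{\bx,\by} - h^*(\by)$. Polynomials in $\bx$ are $\norm{\cdot}_2$-dense in $\Wst(\bx)$, so
\begin{equation} \label{eq: polynomial sup}
h^{**}(\bx) = \sup_p \, [\ip{\bx,p(\bx)} - h^*(p(\bx))],
\end{equation}
where $p$ ranges over $n$-tuples of $*$-polynomials. Thus $h^{**}$ depends only on the law. It is a supremum of affine functions on each $D_r^{\cM}$, and hence convex. The upper bound holds because $h^*(\by) \geq \ip{\bx,\by} - h(\bx)$, and the lower bound follows by taking $\by = 0$.

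(2) The function $C(\lambda,\lambda') - h(\lambda)$ is usc on $\Sigma_r \times \Sigma_R$ and $\Sigma_r$ is compact, so $h^*$ is usc on each $\Sigma_R$. Each $p$ induces a continuous map from $\Sigma_r$ to some $\Sigma_R$. Hence \eqref{eq: polynomial sup} is a supremum of lsc functions.

(3) By \eqref{eq: cost}, $h^*(\by)$ is the supremum of $\ip{\bx,\by} - h(\bx)$ over $\bx \in D_r^{\cN}$ and $\cN \supseteq \cM$. By Lemma \ref{lem: Jensen} we may replace $\bx$ by $E_{\cM}[\bx]$. So $h^*$ agrees on $\cM^n$ with the ordinary Legendre transform in $L^2(\cM)^n$ of $h$, extended by $+\infty$ outside $D_r^{\cM}$. That transform is Lipschitz and $\cM^n$ is dense, so the Fenchel--Moreau theorem gives $h^{**} = h$.

(4) For fixed $\by$, the usc functions $C(\cdot,\by) - h_k$ decrease to $C(\cdot,\by) - h$ on a compact space. Their maxima therefore decrease to the maximum of the limit, that is, $h_k^*(\by) \searrow h^*(\by)$. Now interchange the suprema over $k$ and $\by$.
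\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: insertion}]
We apply Lemma \ref{lem: averaging} with $X = \Sigma_r$ and $\cL = C(\Sigma_r,\R)$. Let $\cU$ consist of all bounded usc functions, and $\cC$ of all bounded lsc convex functions.

To check \eqref{eq: interpolation}, let $f < w$. Since $\Sigma_r$ is metrizable, there are continuous functions $u_k \nearrow w$. By Lemma \ref{lem: Legendre}, the functions $u_k^{**}$ belong to $\cC$ and increase to $w^{**} = w$. The open sets $\{u_k^{**} > f\}$ increase and cover $\Sigma_r$, so one of them is all of $\Sigma_r$. For this $k$ we have $f < u_k^{**} \leq u_k \leq w$, as required.

For $g$ and $h$ as in the theorem, Lemma \ref{lem: Legendre} gives $h^{**} \in \cC$ and $g = g^{**} \leq h^{**} \leq h$. Lemma \ref{lem: averaging} applied to $g - \epsilon < h^{**}$ thus yields, for each $\epsilon > 0$, a continuous convex function between $g - \epsilon$ and $h$.

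To remove $\epsilon$, suppose that $\phi_k$ is continuous and convex with $g - 2^{-k} \leq \phi_k \leq h$. The pair $\max(g,\phi_k) \leq \min(h,\phi_k + 2^{-k})$ again satisfies the hypotheses of the theorem. So there is a continuous convex $\phi_{k+1}$ with
\[
\max(g,\phi_k) - 2^{-k-1} \leq \phi_{k+1} \leq \min(h,\phi_k + 2^{-k}).
\]
The sequence $\phi_k$ converges uniformly, and its limit has the desired properties.
\end{proof}

\section{Monge--Kantorovich duality} \label{sec: duality}

This section treats the two settings together.

\subsection{Conjugates of continuous convex functions}

For a continuous convex function $\theta$ on $\bS_r$, write
\[
\theta^*(\bx) = \max_{\by \in D_r^{\cM}} [\ip{\bx,\by} - \theta(\by)], \qquad \Delta_\theta(\by_0,\by_1) = \theta(\by_0) + \theta(\by_1) - 2\theta\Bigl(\frac{\by_0 + \by_1}{2}\Bigr).
\]
For laws, this $\theta^*$ agrees with the one in \S \ref{sec: insertion} by the proof of Lemma \ref{lem: Legendre} (3). We say that $\theta$ is \emph{strictly convex} if $\Delta_\theta(\by_0,\by_1) > 0$ whenever $\by_0 \neq \by_1$.

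\begin{lemma} \label{lem: conjugate}
The function $\theta^*$ is a convex predicate, and its subgradients at $\bx$ are exactly the maximizers in its definition. If $\theta$ is strictly convex, then the maximizer $F(\bx)$ is unique, $F$ is a definable function that is uniformly continuous for $\norm{\cdot}_2$, and $\theta^*$ is Fr\'echet differentiable with gradient $F$. If $\theta - \frac{c}{2} \norm{\cdot}_2^2$ is convex for some $c > 0$, then $F$ is $1/c$-Lipschitz.
\end{lemma}

\begin{proof}
Lemma \ref{lem: minimization} shows that $\theta^*$ is a predicate. The description of subgradients and the last assertion are standard facts about conjugates in the Hilbert space $L^2(\cM)^n$.

Suppose that $\theta$ is strictly convex, and let $\by_i$ be a maximizer for $\bx_i$, where $i = 0,1$. Comparing each $\by_i$ with the midpoint and adding the two inequalities gives
\[
\Delta_\theta(\by_0,\by_1) \leq \tfrac{1}{2} \ip{\bx_0 - \bx_1,\by_0 - \by_1} \leq r\sqrt{n} \, \norm{\bx_0 - \bx_1}_2.
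\]
By compactness of the space of types of pairs, $\Delta_\theta$ has a positive lower bound on $\{\norm{\by_0 - \by_1}_2 \geq \epsilon\}$ for each $\epsilon > 0$. This proves uniqueness and uniform continuity. Differentiability follows from
\[
0 \leq \theta^*(\bx') - \theta^*(\bx) - \ip{\bx' - \bx,F(\bx)} \leq \ip{\bx' - \bx, F(\bx') - F(\bx)}.
\]

For $\by \in D_r$, the relation $\by = F(\bx)$ is equivalent to $\theta^*(\bx) + \theta(\by) = \ip{\bx,\by}$, which is a closed condition on the type of $(\bx,\by)$. In particular, $F(\bx)$ is unchanged on passing to an extension. By Fact \ref{fact: amalgamation}, $\tp(\bx,\bw)$ therefore determines $\tp(\bx,\bw,F(\bx))$. On tuples from $D_R$, the resulting map between compact Hausdorff spaces has closed graph, so it is continuous.
\end{proof}

\subsection{Potentials on a ball}

For $\mu,\nu \in \bS_r$ that admit a coupling, let $\cP(\mu,\nu)$ be the set of continuous convex functions $\theta$ on $\bS_r$ such that
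\[
\theta \geq C(\mu,\cdot) \text{ on } \bS_r \qquad \text{and} \qquad \theta(\nu) = C(\mu,\nu).
\]

\begin{proposition} \label{prop: potentials}
The set $\cP(\mu,\nu)$ is nonempty, and $\inf_{\theta \in \cP(\mu,\nu)} \theta(\lambda) = C(\mu,\lambda)$ for each $\lambda \in \bS_r$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and a real number $t > C(\mu,\lambda)$. Define $h(\nu) = C(\mu,\nu)$, define $h(\lambda) = t$ if $\lambda \neq \nu$, and let $h = \max(t,nr^2)$ elsewhere. Then $h$ is lsc and $h \geq C(\mu,\cdot)$. It suffices to find a continuous convex $\theta$ with $C(\mu,\cdot) \leq \theta \leq h$. In the quantifier-free setting, this is Theorem \ref{thm: insertion} together with Lemma \ref{lem: cost}.

In the full setting we take two Legendre transforms, as in \cite[\S 4.1]{J23}. The Kat\v{e}tov--Tong theorem gives a continuous $u$ with $\max(C(\mu,\cdot),\min h) \leq u \leq h$. Define predicates
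\[
\zeta(\bx) = \sup_{\by \in D_r} [\ip{\bx,\by} - u(\by)], \qquad \theta(\by) = \sup_{\bx \in D_r} [\ip{\bx,\by} - \zeta(\bx)].
\]
Then $\theta$ is convex and $\theta \leq u$ on $\bS_r$. Since $u \geq C(\mu,\cdot)$, we have $\zeta(\mu) \leq 0$. Evaluating $\theta$ in an extension that attains \eqref{eq: cost} shows that $\theta \geq C(\mu,\cdot)$.
\end{proof}

Now fix $\mu$ and $\nu$ as in Theorem \ref{thm: main}, and choose $r$ strictly larger than the operator norms of their realizations. Write $\cP = \cP(\mu,\nu)$ and $c = C(\mu,\nu)$. To obtain claims (3) and (4), we use a generic element of $\cP$. This set is closed and convex in the separable Banach space $C(\bS_r,\R)$. Choose a dense sequence $\theta_k$ in $\cP$ and weights $c_k > 0$ with $\sum_k c_k = 1$ and $\sum_k c_k \norm{\theta_k}_\infty < \infty$. Set
\[
\psi_0 = \sum_k c_k \theta_k \in \cP, \qquad \phi_0 = \psi_0^*.
\]
Since $\theta_k \geq C(\mu,\cdot)$ and $\Delta_{\theta_k} \geq 0$ for all $k$, density gives the following two properties.
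\begin{enumerate}[(a)]
\item If $\psi_0(\lambda) = C(\mu,\lambda)$, then $\theta(\lambda) = C(\mu,\lambda)$ for every $\theta \in \cP$.
\item If $\Delta_{\psi_0}(\by_0,\by_1) = 0$, then $\Delta_\theta(\by_0,\by_1) = 0$ for every $\theta \in \cP$.
\end{enumerate}
Note also that $\phi_0(\mu) = 0$. Indeed, if $\bx$ has type $\mu$, then $\ip{\bx,\by} \leq \psi_0(\by)$ for all $\by \in D_r$, with equality when $(\bx,\by)$ is an optimal coupling.

\begin{lemma} \label{lem: subdifferential}
If $\bx \in \cM^n$ has type $\mu$, then $\partial \phi_0^{\cM}(\bx)$ is the closed convex hull of $\operatorname{Opt}^{\cM}(\bx)$.
\end{lemma}

\begin{proof}
If $(\bx,\by)$ is an optimal coupling in an extension $\cN$, then $\by \in \partial \phi_0^{\cN}(\bx)$ by Lemma \ref{lem: conjugate}, and so $E_{\cM}[\by] \in \partial \phi_0^{\cM}(\bx)$. Subdifferentials are closed and convex, so one inclusion follows.

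Conversely, let $\by' \in \partial \phi_0^{\cM}(\bx)$. Then $\by' \in D_r^{\cM}$ and $\psi_0(\by') = \ip{\bx,\by'} \leq C(\mu,\by') \leq \psi_0(\by')$. By (a), every element of $\cP$ takes the value $\ip{\bx,\by'}$ at $\by'$. The set $\cP$ contains $\max(\psi_0,c)$, and it contains $\psi_0 + \max(\theta - \theta(\nu),0)$ for any continuous convex $\theta$ on $\bS_r$. Hence
\begin{equation} \label{eq: contact}
\ip{\bx,\by'} \geq c, \qquad \theta(\by') \leq \theta(\nu) \text{ for all continuous convex } \theta.
\end{equation}

Fix $\bv \in \cM^n$. For small $t > 0$, the type $\mu_t$ of $\bx + t\bv$ lies in $\bS_r$ and admits a coupling with $\nu$. Take $\theta \in \cP(\mu_t,\nu)$, and take $\by_t$ in an extension of $\cM$ such that $(\bx + t\bv,\by_t)$ is an optimal coupling of $(\mu_t,\nu)$. By \eqref{eq: contact},
\[
\ip{\bx + t\bv,\by'} \leq \theta(\by') \leq \theta(\nu) = \ip{\bx + t\bv,\by_t}.
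\]
Since $\ip{\bx,\by_t} \leq c \leq \ip{\bx,\by'}$, this implies
\[
\ip{\bv,\by'} \leq \ip{\bv,\by_t} \qquad \text{and} \qquad \ip{\bx,\by_t} \geq c - 2tr\sqrt{n} \, \norm{\bv}_2.
\]
Choose a limit point of $\tp(\bx,\bv,\by_t)$ as $t \to 0$, and realize it as $(\bx,\bv,\by)$ in an extension of $\cM$. Then $(\bx,\by)$ is an optimal coupling of $(\mu,\nu)$, and $\ip{\bv,\by'} \leq \ip{\bv,E_{\cM}[\by]}$. The set $\operatorname{Opt}^{\cM}(\bx)$ is bounded and $\bv$ ranges over a dense subspace of $L^2(\cM)^n$. By the Hahn--Banach theorem, $\by'$ lies in its closed convex hull.
\end{proof}

\begin{lemma} \label{lem: strict}
Under the hypothesis of Theorem \ref{thm: main} (4), $\psi_0$ is strictly convex.
\end{lemma}

\begin{proof}
Suppose that $\by_0 \neq \by_1$ in $D_r^{\cM}$ satisfy $\Delta_{\psi_0}(\by_0,\by_1) = 0$, and let $\bw$ be their midpoint. We claim that $\psi_0(\bw) = C(\mu,\bw)$. If not, Proposition \ref{prop: potentials} gives $\theta \in \cP$ with $\theta(\bw) < \psi_0(\bw)$. For $\epsilon > 0$, the function
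\[
\theta' = \max\bigl(\theta,\ \psi_0 + \epsilon(\norm{\cdot}_2^2 - nr^2)\bigr)
\]
belongs to $\cP$. For small $\epsilon$, the second term gives the maximum at $\bw$. Then $\Delta_{\theta'}(\by_0,\by_1) \geq \frac{\epsilon}{2} \norm{\by_0 - \by_1}_2^2 > 0$, contradicting (b).

By the claim and Lemma \ref{lem: cost}, some extension $\cN$ of $\cM$ contains $\bx$ of type $\mu$ with $\ip{\bx,\bw} = \psi_0(\bw)$. Enlarging $\cN$, we may assume that it contains $\by$ such that $(\bx,\by)$ is an optimal coupling. The two numbers $\ip{\bx,\by_i} - \psi_0(\by_i)$ are nonpositive and have sum zero. Hence $\by_0$ and $\by_1$ both lie in $\partial \phi_0^{\cN}(\bx)$. But the hypothesis gives $\operatorname{Opt}^{\cN}(\bx) = \{\by\}$, so $\by_0 = \by_1$ by Lemma \ref{lem: subdifferential}. This is a contradiction.
\end{proof}

\subsection{Proof of duality}

\begin{proof}[Proof of Theorem \ref{thm: main}]
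Let $k(\bv) = r\norm{\bv}_1 + \frac{1}{2} \norm{\bv}_2^2$, and define
\[
\phi(\bx) = \phi_0(\bx) + \tfrac{1}{2} \norm{\bx - \pi(\bx)}_2^2, \qquad \psi(\by) = \min_{\by' \in D_r^{\cM}} [\psi_0(\by') + k(\by - \by')].
\]
Both are predicates by Lemma \ref{lem: minimization}. The second term of $\phi$ is half the squared distance to a closed convex set, so it is convex and Fr\'echet differentiable with gradient $\id - \pi$. The function $\psi$ is convex because it is a partial infimum of a jointly convex function.

(1) By \eqref{eq: truncation},
\[
\ip{\bx,\bv} = \ip{\pi(\bx),\bv} + \ip{\bx - \pi(\bx),\bv} \leq k(\bv) + \tfrac{1}{2} \norm{\bx - \pi(\bx)}_2^2,
\]
with equality for $\bv = \bx - \pi(\bx)$. Writing $\by = \by' + \bv$, we obtain
\[
\sup_{\by \in \cM^n} [\ip{\bx,\by} - \psi(\by)] = \phi_0(\bx) + \sup_{\bv \in \cM^n} [\ip{\bx,\bv} - k(\bv)] = \phi(\bx).
\]
Both $\phi^{\cM}$ and $\psi^{\cM}$ are Lipschitz on $\norm{\cdot}_2$-bounded sets, so they extend to continuous convex functions on $L^2(\cM)^n$. The Fenchel--Moreau theorem now shows that $\psi^{\cM}$ is also the Legendre transform of $\phi^{\cM}$.

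(2) For an optimal coupling, $\phi(\bx) + \psi(\by) \leq \phi_0(\mu) + \psi_0(\nu) = c = \ip{\bx,\by}$, so equality holds in \eqref{eq: admissible}. Evaluating \eqref{eq: admissible} on an optimal coupling also shows that every other pair has value at least $c$.

(3) The gradient $\id - \pi$ vanishes on $D_r$. Thus $\phi$ and $\phi_0$ have the same subdifferential at $\bx$, and Lemma \ref{lem: subdifferential} applies.

(4) By Lemmas \ref{lem: strict} and \ref{lem: conjugate}, $\nabla \phi = \nabla \phi_0 + \id - \pi$ exists everywhere and is a uniformly continuous definable function. If $(\bx,\by)$ is optimal, then $\by$ is a subgradient at $\bx$, and so $\by = \nabla \phi(\bx)$.
\end{proof}

\begin{remark} \label{rem: Monge}
For laws, the hypothesis of (4) holds if and only if $\by \in \Wst(\bx)^n$ for every optimal coupling $(\bx,\by)$. If the hypothesis holds, the two copies of $\by$ in $\cM *_{\Wst(\bx)} \cM$ coincide, which forces $\by = E_{\Wst(\bx)}[\by]$. Conversely, suppose that $(\bx,\by)$ and $(\bx,\by')$ are optimal in $\cM$. Then $(\bx \oplus \bx,\by \oplus \by')$ is optimal in $\cM \oplus \cM$. Since $\Wst(\bx \oplus \bx)$ lies in the diagonal, we get $\by = \by'$.
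\end{remark}

\begin{remark} \label{rem: when qf}
Let $\mu$ and $\nu$ be complete types of one complete theory, with underlying laws $\mu_0$ and $\nu_0$. There are convex quantifier-free predicates satisfying \eqref{eq: admissible}, with equality on the optimal couplings of $(\mu,\nu)$, if and only if $C(\mu,\nu) = C(\mu_0,\nu_0)$. Indeed, such a pair gives $C(\mu_0,\nu_0) \leq \phi(\mu_0) + \psi(\nu_0) = C(\mu,\nu)$, and the opposite inequality is trivial. For the converse, apply Theorem \ref{thm: main} to $(\mu_0,\nu_0)$.
\end{remark}

\section{Potentials with a single trace} \label{sec: single}

In this section we work with laws. The set $\Sigma_r$ is itself compact and convex, and its convex combinations are realized by weighted direct sums. We refer to this structure with the words \emph{affine}, \emph{mixture-convex}, and \emph{mixture-concave}. We use three standard facts.
\begin{itemize}
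\item Every continuous affine function on $\Sigma_r$ has the form $\lambda \mapsto \lambda(a)$ for a self-adjoint $a \in A_r$; see \cite[\S 2]{CP}.
\item On a compact convex set, a bounded usc mixture-concave function $f$ is the pointwise infimum of the continuous affine functions $u > f$; see \cite[\S I.1]{Alfsen}.
\item If in addition $f < w$, with $w$ bounded, lsc, and mixture-convex, then $f < u < w$ for some continuous affine $u$. This is Hahn--Banach separation of the hypograph of $f$ from the epigraph of $w$, both truncated to be compact.
\end{itemize}

\subsection{The convex order}

For $\lambda,\lambda' \in \Sigma_r$, write $\lambda \preceq \lambda'$ if $\lambda$ is the law of $E_{\cA}[\bx]$ for some inclusion $\cA \subseteq \cM$ and some $\bx \in \cM^n$ with law $\lambda'$. The word \emph{increasing} refers to this relation.

\begin{lemma} \label{lem: order}
The relation $\preceq$ is reflexive and transitive, and its graph is closed and convex. A continuous affine function on $\Sigma_r$ is increasing if and only if it is convex. The function $C$ is jointly mixture-concave and is increasing in each variable.
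\end{lemma}

\begin{proof}
If $\bz = E_{\cA}[\bx]$, then also $\bz = E_{\Wst(\bz)}[\bx]$. The latter says that $\tr(p(\bz)(x_j - z_j)) = 0$ for all $j$ and all $*$-polynomials $p$. These equations define a compact convex set of joint laws, which projects onto the graph of $\preceq$. So the graph is closed and convex.

Reflexivity is clear. For transitivity, suppose that $\bz_1 = E_{\Wst(\bz_1)}[\bz_2]$ in $\cM_1$ and $\bz_2 = E_{\Wst(\bz_2)}[\bz_3]$ in $\cM_2$, where we have identified two realizations of the middle law. In $\cM_1 *_{\Wst(\bz_2)} \cM_2$ we have $E_{\cM_1}[\bz_3] = \bz_2$, and hence $E_{\Wst(\bz_1)}[\bz_3] = \bz_1$.

Give $\cM \oplus \cM$ the weights $1-t$ and $t$. The expectation onto the diagonal sends $\bx_0 \oplus \bx_1$ to $(1-t)\bx_0 + t\bx_1$, so increasing affine functions are convex. The converse follows from Lemma \ref{lem: Jensen}. That lemma and Lemma \ref{lem: cost} also show that $C$ is increasing in each variable. Direct sums of couplings give its mixture-concavity.
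\end{proof}

For a bounded usc mixture-concave function $f$ and a continuous affine function $u$, define
\[
f^{\uparrow}(\lambda) = \max_{\lambda' \preceq \lambda} f(\lambda'), \qquad u^{\downarrow}(\lambda) = \min_{\lambda' \succeq \lambda} u(\lambda').
\]
By Lemma \ref{lem: order}, $f^{\uparrow} \geq f$ is usc, mixture-concave, and increasing. Likewise, $u^{\downarrow} \leq u$ is lsc, mixture-convex, and increasing. Since the extrema are attained, $f^{\uparrow} < u$ if and only if $f < u^{\downarrow}$.

\begin{proposition} \label{prop: affine insertion}
Let $f$ be bounded, usc, mixture-concave, and increasing on $\Sigma_r$. Let $u_0 > f$ be continuous and affine. Then there is a trace-convex $a \in A_r$ with $f(\lambda) < \lambda(a) \leq u_0(\lambda)$ for all $\lambda \in \Sigma_r$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem: averaging}, let $\cL$ be the continuous affine functions and $\cU$ the bounded usc mixture-concave functions. Let $\cC$ be the bounded lsc functions that are mixture-convex and increasing. If $g \in \cU$ and $w \in \cC$ satisfy $g < w$, then $g^{\uparrow} < w$ because $w$ is increasing. Choose $u \in \cL$ with $g^{\uparrow} < u < w$. Then $g < u^{\downarrow} \leq u \leq w$, which verifies \eqref{eq: interpolation}.

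Since $f^{\uparrow} = f < u_0$, we have $f < u_0^{\downarrow}$. Lemma \ref{lem: averaging} gives an increasing continuous affine $\phi$ with $f < \phi \leq u_0^{\downarrow} \leq u_0$. By Lemma \ref{lem: order}, any self-adjoint element of $A_r$ representing $\phi$ is trace-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: single trace} (1) and (2)]
(1) The infimum is clearly at least $C(\mu,\nu)$. Fix $\epsilon > 0$. The function $C$ is usc and mixture-concave on $\Sigma_r \times \Sigma_r$, and a continuous affine function on this product is a sum of functions of one variable. So there are continuous affine $u_0$ and $v_0$ with
\[
u_0(\lambda) + v_0(\lambda') > C(\lambda,\lambda') \text{ for all } \lambda,\lambda', \qquad u_0(\mu) + v_0(\nu) < C(\mu,\nu) + \epsilon.
\]
The function $f(\lambda) = \max_{\lambda'} [C(\lambda,\lambda') - v_0(\lambda')]$ is usc, mixture-concave, and increasing, and $f < u_0$. By Proposition \ref{prop: affine insertion}, we can replace $u_0$ by a trace-convex $a$ while keeping both displayed inequalities. Repeating the argument in the other variable replaces $v_0$ by a trace-convex $b$.

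(2) If $\nu \preceq \mu$, the inequalities hold by Lemma \ref{lem: order}. Otherwise $\nu$ lies outside the compact convex set $\{\lambda : \lambda \preceq \mu\}$, so $u^{\uparrow}(\mu) < u(\nu)$ for some continuous affine $u$. Choose a continuous affine $u_0 > u^{\uparrow}$ with $u_0(\mu) < u(\nu)$. Applying Proposition \ref{prop: affine insertion} to $f = u^{\uparrow}$ gives a trace-convex $a$ with $\mu(a) \leq u_0(\mu) < u(\nu) < \nu(a)$.
\end{proof}

\subsection{An example without an optimizer}

\begin{proof}[Proof of Theorem \ref{thm: single trace} (3)]
Let $S$ be a finite generating set of $G = \mathrm{SL}_3(\mathbb{Z})$. By property (T) \cite{BHV}, there is $\kappa > 0$ such that
\[
\kappa \norm{\xi - P\xi}^2 \leq \sum_{s \in S} \norm{s\xi - \xi}^2
\]
for every vector $\xi$ in every unitary representation, where $P$ is the projection onto the invariant vectors. Since $G$ is infinite and residually finite, it has pairwise inequivalent irreducible unitary representations $\rho_k$, $k \geq 1$, of finite dimensions $N_k$. Passing to a subsequence, we may assume that their normalized characters converge pointwise.

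Let $\cM = \bigoplus_k M_{N_k}(\C)$ with weights $2^{-k}$, and let $\rho = \bigoplus_k \rho_k$. By inequivalence, $\bz = (\rho(s))_{s \in S}$ generates $\cM$. Put $e = \bigoplus_k (-1)^k$, and fix $0 < \epsilon \leq 1$ with $4\epsilon^2 \leq \kappa$. Let $\mu$ and $\nu$ be the laws of $\bx = (\bz,\epsilon e)$ and $\by = (\bz,-\epsilon e)$, and take $r = 1$.

We claim that $(\bx,\by)$ is optimal. Any coupling has the form $(\iota(\bx),\iota'(\by))$ for two embeddings $\iota,\iota': \cM \to \cN$. Let $g \in G$ act on $L^2(\cN)$ by $\xi \mapsto \iota(\rho(g)) \xi \iota'(\rho(g))^*$. The vector $\xi = P1$ satisfies $\iota(m) \xi = \xi \iota'(m)$ for all $m \in \cM$, so
\[
\norm{\iota(e) - \iota'(e)}_2^2 \leq 4 \norm{1 - \xi}_2^2 \leq 4\kappa^{-1} \norm{\iota(\bz) - \iota'(\bz)}_2^2.
\]
Therefore
\[
\norm{\iota(\bx) - \iota'(\by)}_2^2 = \norm{\iota(\bz) - \iota'(\bz)}_2^2 + \epsilon^2 \bigl(4 - \norm{\iota(e) - \iota'(e)}_2^2\bigr) \geq 4\epsilon^2 = \norm{\bx - \by}_2^2,
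\]
which proves the claim.

Suppose that self-adjoint $a,b \in A_1$ satisfy the constraint in (1) and have $\mu(a) + \nu(b) = C(\mu,\nu)$. The function $\Lambda(\bx',\by') = \tr(a(\bx')) + \tr(b(\by')) - \ip{\bx',\by'}$ is nonnegative, continuous, and affine in the joint law. It vanishes at $(\bx,\by)$, and hence on every direct summand. Let $\bz_\infty$ realize the limit of the laws of $(\rho_k(s))_{s \in S}$, and put $\bx_\pm = (\bz_\infty,\pm \epsilon)$. Limits along even and odd $k$ give $\Lambda(\bx_+,\bx_-) = \Lambda(\bx_-,\bx_+) = 0$. But then
\[
\Lambda(\bx_+,\bx_+) + \Lambda(\bx_-,\bx_-) = \Lambda(\bx_+,\bx_-) + \Lambda(\bx_-,\bx_+) - \norm{\bx_+ - \bx_-}_2^2 < 0,
\]
a contradiction.
\end{proof}

\section{Free entropy along geodesics} \label{sec: entropy}

In this section we work with laws of self-adjoint tuples. Equip $M_N(\C)_{\mathrm{sa}}^n$ with the Lebesgue measure associated to $\ip{\cdot,\cdot}$, defined using the normalized trace. For $\cO \subseteq \Sigma_R$, let $\Gamma_R^{(N)}(\cO)$ be the set of self-adjoint tuples in $D_R^{M_N(\C)}$ whose law lies in $\cO$. The microstates free entropy \cite{Voi} is
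\[
\chi(\bx) = \sup_R \chi_R(\bx), \qquad \chi_R(\bx) = \inf_{\cO} \limsup_{N \to \infty} \Bigl( \frac{1}{N^2} \log \vol \Gamma_R^{(N)}(\cO) + n \log N \Bigr),
\]
where $R \geq \max_j \norm{x_j}$ and $\cO$ ranges over open neighborhoods of the law of $\bx$ in $\Sigma_R$. By its definition, $\chi_R$ is usc on the self-adjoint laws in $\Sigma_R$. Also $\chi < +\infty$; see \cite[\S 2]{Voi}.

\subsection{Velocity fields}

Fix an optimal coupling $(\bx,\by)$ of laws $\mu,\nu \in \Sigma_r$, and put $\bx_t = (1-t)\bx + t\by$. The following construction parallels \cite[\S 4]{GJNS}. What is new is that the resulting functions are weak-$*$ continuous, so that they map microstates to microstates.

\begin{proposition} \label{prop: velocity}
For $0 < t < 1$, there are a quantifier-free predicate $U_t$ and a quantifier-free definable function $V_t$ with the following properties.
\begin{enumerate}[(1)]
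\item On self-adjoint tuples, $V_t$ is the gradient of $U_t$, takes self-adjoint values, and is Lipschitz with constant $2/(t(1-t))$.
\item $V_t(\bx_t) = \by - \bx$.
\item If $s < t$ and $\bv$ is a self-adjoint tuple in any extension, then
\[
U_s(\bx_s + \bv) - U_s(\bx_s) \geq U_t(\bx_t + \bv) - U_t(\bx_t).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\theta \in \cP(\mu,\nu)$ and set $\theta_t = (1-t)\theta + \frac{t}{2} \norm{\cdot}_2^2$. By Lemma \ref{lem: conjugate}, $F_t = \nabla \theta_t^*$ is a $1/t$-Lipschitz definable function. For $\by' \in D_r$,
\[
\ip{\bx_t,\by'} - \theta_t(\by') = (1-t) [\ip{\bx,\by'} - \theta(\by')] + t [\ip{\by,\by'} - \tfrac{1}{2} \norm{\by'}_2^2].
\]
Both brackets are maximized at $\by' = \by$, so $F_t(\bx_t) = \by$. Define
\[
U_t(\bw) = \frac{\theta_t^*(\bw) - \frac{1}{2} \norm{\bw}_2^2}{1-t} = \max_{\by' \in D_r} \Bigl[ \frac{1}{2} \norm{\by'}_2^2 - \theta(\by') - \frac{\norm{\bw - \by'}_2^2}{2(1-t)} \Bigr],
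\]
and let $V_t$ be the self-adjoint part of $(F_t - \id)/(1-t)$. Claims (1) and (2) follow.

For $s < t$, the triangle and Cauchy--Schwarz inequalities give
\[
\frac{\norm{\bw - \by'}_2^2}{1-s} \leq \frac{\norm{\bw - \bw'}_2^2}{t-s} + \frac{\norm{\bw' - \by'}_2^2}{1-t}.
\]
Hence $U_s(\bw) \geq U_t(\bw') - \norm{\bw - \bw'}_2^2/(2(t-s))$. Equality holds at $(\bw,\bw') = (\bx_s,\bx_t)$, because
\[
U_t(\bx_t) = \tfrac{1}{2} \norm{\by}_2^2 - \theta(\by) - \tfrac{1-t}{2} \norm{\bx - \by}_2^2
\]
for every $t$. Subtracting this equality from the inequality at $(\bx_s + \bv,\bx_t + \bv)$ proves (3).
\end{proof}

\subsection{A change of variables inequality}

The next lemma is a one-sided counterpart for $\chi$ of the infinitesimal change of variables for chronological entropy in \cite{J26}.

\begin{lemma} \label{lem: change of variables}
Let $V$ be a quantifier-free definable function that preserves self-adjoint tuples and is $L$-Lipschitz on them. Let $\bw$ be self-adjoint, and let $\bz$ be a standard free semicircular $n$-tuple that is free from $\bw$. For $\sigma > 0$, put
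\[
b_\sigma = \sigma^{-1} \ip{V(\bw + \sigma \bz) - V(\bw),\bz},
\]
so that $|b_\sigma| \leq nL$. If $\epsilon \in \R$ and $|\epsilon| L \leq 1/2$, then
\[
\chi(\bw + \epsilon V(\bw)) \geq \chi(\bw) + \limsup_{\sigma \searrow 0} \, \epsilon b_\sigma - nL^2\epsilon^2.
\]
\end{lemma}

\begin{proof}
Fix $R$ with $\chi_R(\bw) > -\infty$; if there is none, there is nothing to prove. Choose $R'$ so that $X + \epsilon V(X + \sigma Z) \in D_{R'}$ whenever $X \in D_R$, $Z \in D_3$, and $0 \leq \sigma \leq 1$. It suffices to show, for each $\sigma \in (0,1]$, that
\begin{equation} \label{eq: fixed sigma}
\chi_{R'}(\bw + \epsilon V(\bw + \sigma \bz)) \geq \chi_R(\bw) + \epsilon b_\sigma - nL^2\epsilon^2.
\end{equation}
Indeed, we can then let $\sigma \searrow 0$, using that $\chi_{R'}$ is usc, and take the supremum over $R$.

Let $\cO'$ be an open neighborhood in $\Sigma_{R'}$ of the law of $\bw + \epsilon V(\bw + \sigma \bz)$. Let $(\cO_k)$ be a decreasing neighborhood basis at the law of $\bw$ in $\Sigma_R$. Choose $N_k \nearrow \infty$ so that the sets $\Gamma_k = \Gamma_R^{(N_k)}(\cO_k)$ satisfy
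\[
N_k^{-2} \log \vol \Gamma_k + n \log N_k \geq \chi_R(\bw) - 1/k.
\]
Let $X_k$ be uniformly distributed on $\Gamma_k$. Let $Z_k$ be an independent GUE tuple, that is, a centered Gaussian vector in $M_{N_k}(\C)_{\mathrm{sa}}^n$ with covariance $N_k^{-2} \id$.

Every deterministic choice of points in the sets $\Gamma_k$ converges in law to $\bw$. By asymptotic freeness \cite[\S 5.4]{AGZ}, the law of $(X_k,Z_k)$ therefore converges in probability to that of $(\bw,\bz)$. Also $Z_k \in D_3$ with probability tending to $1$. Since $V$ is definable, the event
\[
\Omega_k = \{ Z_k \in D_3 \text{ and } X_k + \epsilon V(X_k + \sigma Z_k) \in \Gamma_{R'}^{(N_k)}(\cO') \}
\]
has probability tending to $1$.

By Rademacher's theorem, $V$ has a derivative $DV$ almost everywhere on $M_{N_k}(\C)_{\mathrm{sa}}^n$, of norm at most $L$. Let $\Tr$ be the trace of operators on this real vector space, which has dimension $nN_k^2$. Gaussian integration by parts gives
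\begin{equation} \label{eq: IBP}
N_k^{-2} \, \E \Tr DV(X_k + \sigma Z_k) = \sigma^{-1} \, \E \ip{V(X_k + \sigma Z_k) - V(X_k),Z_k} \longrightarrow b_\sigma.
\end{equation}
For the limit, note that $\sigma^{-1} \ip{V(X_k + \sigma Z_k) - V(X_k),Z_k}$ converges in probability by definability of $V$. Its absolute value is at most $L\norm{Z_k}_2^2$, which is uniformly integrable.

Put $J_k = \det(1 + \epsilon DV(X_k + \sigma Z_k))$. Since $|\epsilon| L \leq 1/2$, we have $J_k > 0$, and the power series of the logarithm gives
\begin{equation} \label{eq: log det}
|\log J_k| \leq nN_k^2, \qquad \log J_k \geq \epsilon \Tr DV(X_k + \sigma Z_k) - nN_k^2L^2\epsilon^2.
\end{equation}
For fixed $Z$, the map $X \mapsto X + \epsilon V(X + \sigma Z)$ is bi-Lipschitz. Applying the change of variables formula and then averaging over $Z$, we get
\[
\vol \Gamma_{R'}^{(N_k)}(\cO') \geq \vol(\Gamma_k) \, \E[1_{\Omega_k} J_k] \geq \vol(\Gamma_k) \, \mathbb{P}(\Omega_k) \exp\bigl( \E[\log J_k \mid \Omega_k] \bigr).
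\]
By the first bound in \eqref{eq: log det}, $\E[\log J_k \mid \Omega_k] = \E \log J_k + o(N_k^2)$. The second bound and \eqref{eq: IBP} now yield
\[
\liminf_{k \to \infty} \Bigl( N_k^{-2} \log \vol \Gamma_{R'}^{(N_k)}(\cO') + n \log N_k \Bigr) \geq \chi_R(\bw) + \epsilon b_\sigma - nL^2\epsilon^2.
\]
Taking the infimum over $\cO'$ proves \eqref{eq: fixed sigma}.
\end{proof}

\subsection{Proof of concavity}

\begin{proof}[Proof of Theorem \ref{thm: entropy}]
Let $\bz$ be a standard free semicircular tuple that is free from $(\bx,\by)$. Define
\[
\alpha_\sigma(t) = \frac{2}{\sigma^2} [U_t(\bx_t + \sigma \bz) - U_t(\bx_t)], \qquad \alpha(t) = \limsup_{\sigma \searrow 0} \alpha_\sigma(t).
\]
By Proposition \ref{prop: velocity} (3), each $\alpha_\sigma$ is nonincreasing in $t$, and hence so is $\alpha$.

Let $b_\sigma(t)$ be the quantity of Lemma \ref{lem: change of variables} for $V_t$ and $\bx_t$. By freeness, $\ip{V_t(\bx_t),\bz} = \ip{\by - \bx,\bz} = 0$. The fundamental theorem of calculus then gives
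\[
\alpha_\sigma(t) = \frac{2}{\sigma^2} \int_0^\sigma \ip{V_t(\bx_t + \sigma' \bz),\bz} \, d\sigma' = \int_0^\sigma \frac{2\sigma'}{\sigma^2} \, b_{\sigma'}(t) \, d\sigma'.
\]
This is an average of the numbers $b_{\sigma'}(t)$. Thus $\alpha(t)$ is finite and lies between $\liminf_{\sigma \searrow 0} b_\sigma(t)$ and $\limsup_{\sigma \searrow 0} b_\sigma(t)$. In particular, $\epsilon \alpha(t) \leq \limsup_{\sigma \searrow 0} \epsilon b_\sigma(t)$ for either sign of $\epsilon$.

Fix a compact interval $I \subseteq (0,1)$ and a common Lipschitz constant $L > 0$ for the maps $V_t$, $t \in I$. Let $K = nL^2$. Since $\bx_t + \epsilon V_t(\bx_t) = \bx_{t+\epsilon}$, Lemma \ref{lem: change of variables} gives
\[
\chi(\bx_{t+\epsilon}) \geq \chi(\bx_t) + \epsilon \alpha(t) - K\epsilon^2 \qquad \text{for } t, t + \epsilon \in I, \ |\epsilon| \leq 1/(2L).
\]
So if the entropy is finite at one point of $I$, it is finite on all of $I$. In that case, applying the inequality at both $t$ and $t + \epsilon$, with $\epsilon > 0$, we get
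\[
\epsilon \alpha(t) - K\epsilon^2 \leq \chi(\bx_{t+\epsilon}) - \chi(\bx_t) \leq \epsilon \alpha(t+\epsilon) + K\epsilon^2.
\]
Together with monotonicity, this shows that $0 \leq \alpha(t) - \alpha(t+\epsilon) \leq 2K\epsilon$. It also shows that $t \mapsto \chi(\bx_t)$ is differentiable with derivative $\alpha$. Since $\alpha$ is continuous and nonincreasing and $I$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark} \label{rem: endpoints}
Concavity can fail on $[0,1]$. By \cite[Corollary 5.14]{GJNS}, which relies on \cite{JNVWY}, there are laws $\mu$ and $\nu$ of self-adjoint matrix tuples for which no optimal coupling is Connes-embeddable. Let $\mu_\sigma$ and $\nu_\sigma$ be obtained by adding a free semicircular tuple of variance $\sigma^2$. These laws have finite entropy, as one sees by adding a multiple of a GUE tuple to a fixed microstate.

As $\sigma \to 0$, we have $C(\mu_\sigma,\nu_\sigma) \to C(\mu,\nu)$ by Lemma \ref{lem: cost}. So every weak-$*$ limit point of optimal couplings of $(\mu_\sigma,\nu_\sigma)$ is optimal for $(\mu,\nu)$. The Connes-embeddable laws form a closed set. Hence for small $\sigma$, an optimal coupling $(\bx,\by)$ of $(\mu_\sigma,\nu_\sigma)$ is not Connes-embeddable. By Proposition \ref{prop: velocity} (2), microstates for $\bx_t$ would yield microstates for $(\bx,\by)$. Thus $\chi(\bx_t) = -\infty$ for all $t \in (0,1)$, although $\chi(\bx)$ and $\chi(\by)$ are finite.
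\end{remark}

\end{document}
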